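\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the existence of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Hacon and M\textsuperscript{c}Kernan
that the real MMP in dimension $n-1$ implies the existence of flips in dimension $n$. It uses
neither the reduction to pl flips nor an extension theorem for pluricanonical forms.
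\end{abstract}

\maketitle

\section{Introduction}
\label{s_introduction}

Our purpose is to give a short proof of:

\begin{theorem}[Hacon--M\textsuperscript{c}Kernan, \cite{HM05}]\label{t_flips} If the real MMP
holds in dimension $n-1$, then flips exist in dimension $n$.
\end{theorem}

We deduce it from a statement about an arbitrary Weil divisor:

\begin{theorem}\label{t_weil} Suppose that the real MMP holds in dimension $n-1\geq 1$. Let
$(Z,\Delta)$ be a kawamata log terminal pair of dimension $n$, where $Z=\Spec A$ is affine and
$\Delta$ is a $\Q$-divisor, and let $D\geq 0$ be an integral Weil divisor.

Then $\bigoplus_{m\in\N}H^0(Z,-mD)$ is a finitely generated $A$-algebra.
\end{theorem}

In low dimensions one recovers theorems of Mori and Shokurov:

\begin{corollary}\label{c_low} Threefold and fourfold flips exist.
\end{corollary}

The terms have the same meaning as in \cite{HM05}. Let $(X,\Delta)$ be a $\Q$-factorial kawamata
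log terminal (klt) pair, where $\Delta$ may have real coefficients. A \textit{flipping
contraction} is a small projective birational morphism $f\colon X\to Z$ of normal varieties, of
relative Picard number one, for which $-(K_X+\Delta)$ is relatively ample. Its \textit{flip} is a
small projective birational morphism $X^+\to Z$ for which the strict transform of $K_X+\Delta$ is
relatively ample. The \textit{real MMP holds} in dimension $d$ if, for all such pairs of dimension
$d$, flips exist when $\Delta$ is rational, and every sequence of flips terminates when $\Delta$
is real.

Threefold flips were constructed by Mori \cite{Mori88} in the terminal case and by Shokurov
\cite{Shokurov93} in general, and fourfold flips by Shokurov \cite{Shokurov03}. Shokurov uses
special termination to reduce to pl flips, see \cite{Fujino07}, and then restricts the algebra of
a pl flip to a divisor. The restricted algebra has a property which he called asymptotic
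saturation, and he conjectured that bounded algebras on log Fano varieties with this property are
finitely generated. He proved this for curves and surfaces, and Ambro \cite{Ambro05} proved it in
the toric case; Lazi\'c \cite{Lazic07} studied gradings of higher rank.

Hacon and M\textsuperscript{c}Kernan bypassed the conjecture. To the reduction to pl flips and
saturation they added the extension theorem of \cite{HM06}, which rests on Siu's method
\cite{Siu98}, together with finiteness of models and effective base point freeness. They
streamlined the argument in \cite{HM10}, and with \cite{BCHM10} this gives flips unconditionally.
Cascini and Lazi\'c \cite{CL12} found a more elementary proof of the extension theorem, still along
Siu's lines, and used it to prove finite generation of adjoint rings without the MMP. This also
gives flips, see \cite{CoL13}. All of these proofs of \eqref{t_flips} go through an extension
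theorem of Siu's type.

Here we show that saturation is enough, and that it can be applied to any flip directly. Fix a
closed point $p\in Z$. Tie breaking on a log resolution singles out a smooth projective divisor $S$
over $p$. It is enough to prove finite generation of the bigraded algebra $\fS$ of leading terms
along $S$. The non-zero leading terms form a monoid $M$ in the group $G=\C(S)^*\times\Z^2$. One
application of Kawamata--Viehweg vanishing shows that for each $y\in G$ there is an integer $i>0$,
\textit{independent of $x\in G$}, such that
$$
x^iy\in M\quad\Longrightarrow\quad x\in M,
$$
see \S\ref{s_lifting}. This is a uniform version of being completely integrally closed.

The new step is an elementary lemma, \eqref{l_monoid}: such a monoid is cut out by inequalities
$w\geq 0$, where the $w\colon G\to\Z$ are homomorphisms satisfying $w(y)<i$ for all $y$ and $i$ as
above. This bound forces $w$ to restrict on $\C(S)^*$ to a multiple of the order of vanishing along
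a divisor of log discrepancy at most one. All those divisors lie on a single model $T$ of $S$. It
follows that, up to truncation, $\fS$ is a finite sum of adjoint rings on $T$, see
\S\ref{s_structure}. The MMP is used only to see that these rings are finitely generated, in
\S\ref{s_two}.

Thus special termination, pl flips, the extension theorem, multiplier ideals, limits of divisors
and effective base point freeness all drop out. Of Diophantine approximation there remains only
the density modulo one of the multiples of an irrational number. Apart from the textbook
foundations of the MMP, we quote only \eqref{t_vanishing}, \eqref{l_few}, \eqref{l_standard} and
\eqref{t_izumi}.

Several ideas are borrowed. Lemma \eqref{l_lift} is a form of Shokurov's saturation and is proved
in the same way, and deducing rationality from saturation is also his idea; see \cite{Shokurov03},
\cite{Corti07} and \cite[\S\S 8--9]{HM05}. That a restricted algebra should be an adjoint ring,
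governed by the divisors of log discrepancy at most one, is the insight of \cite{HM05} and
\cite{HM10}. Lemma \eqref{l_two} is the one parameter case of Shokurov's geography of log models
\cite{Shokurov96}. The divisor $S$ is chosen as in the construction of Koll\'ar components
\cite{Xu14}, and its graded ring is familiar from \cite{LX20}; in those papers $S$ is extracted by
the MMP in dimension $n$, whereas we stay on the resolution. Finally, \eqref{l_monoid} is modelled
on the classical proof that a normal Noetherian domain is an intersection of discrete valuation
rings.

\section{Notation and conventions}
\label{s_notation}

The ground field is $\C$, and $0\in\N$. We use the cone, contraction and base point free theorems,
and the basic properties of the steps of an MMP, as in \cite[Chapter 3]{KM98}.

The divisor of a rational function $h$ is written $(h)$. If $L$ is a $\Q$-divisor on a normal
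variety $V$, then $H^0(V,L)$ consists of $0$ and the rational functions $h$ with $(h)+L\geq 0$. We
put
$$
R(V;L_0,L_1)=\bigoplus_{(i,j)\in\N^2}H^0(V,iL_0+jL_1).
$$

Let $\Gamma$ be a $\Q$-divisor, not necessarily effective, with $K_V+\Gamma$ $\Q$-Cartier. For a
resolution $\rho\colon V'\to V$, the \textit{crepant transform} $\Gamma'$ of $\Gamma$ is given by
$K_{V'}+\Gamma'=\rho^*(K_V+\Gamma)$. The \textit{log discrepancy} of a prime divisor $E\subset V'$
is one minus its coefficient in $\Gamma'$. We call $(V,\Gamma)$ \textit{sub-klt} if all log
discrepancies are positive. This can be checked on one log resolution. We abbreviate simple normal
crossings to snc.

\begin{theorem}[Kawamata--Viehweg, {\cite[Theorem 1-2-3]{KMM87}}]\label{t_vanishing} Let $V$ be
smooth and projective over an affine variety. Let $\Gamma$ be a $\Q$-divisor with snc support and
coefficients in $[0,1)$, and let $L$ be an integral divisor.

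If $L-(K_V+\Gamma)$ is relatively nef and big, then $H^1(V,\mathcal{O}_V(L))=0$.
\end{theorem}

The next statement is \cite[Proposition 2.36]{KM98}, applied to the positive part of $\Gamma$.

\begin{lemma}\label{l_few} Let $V$ be smooth and let $\Gamma$ be a $\Q$-divisor with snc support
and coefficients less than one.

Then there is a log resolution of $(V,\Gamma)$ on which every divisor of log discrepancy at most
one appears.
\end{lemma}

\section{Preliminaries on finite generation}
\label{s_finite}

Let $R$ be a domain graded by the lattice points of a rational polyhedral cone in $\R^r_{\geq 0}$,
with $R_0$ Noetherian. A \textit{truncation} of $R$ is the subring given by a sublattice of finite
index. For the following standard facts, see \cite[\S 2.4]{CL12} and \cite[Lemma 2.8]{HK00}.

\begin{lemma}\label{l_standard} Let $R$ be as above, and let $L_0$, $L_1$ be $\Q$-divisors on a
normal projective variety $V$.
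\begin{enumerate}
\item $R$ is finitely generated over $R_0$ if and only if any given truncation is. In particular,
finite generation of $R(V;L_0,L_1)$ depends on the $L_j$ only up to $\Q$-linear equivalence and
positive rational multiples.
\item {\rm (Zariski)} If $L_0$ and $L_1$ are semiample, then $R(V;L_0,L_1)$ is finitely generated.
\end{enumerate}
\end{lemma}

Now let $Z=\Spec A$ be a normal variety, let $p$ be a closed point with ideal $\fm$, and let $S$ be
a prime divisor over $Z$ with centre $p$. Put $\fa_k=\{\,\phi\in A\mid\ord_S\phi\geq k\,\}$. We need
a weak form of Izumi's theorem, see \cite{Izumi85}, \cite{Rees89} or the introduction to
\cite{BFJ14}:

\begin{theorem}[Izumi]\label{t_izumi} Every power of $\fm$ contains $\fa_k$ for some $k$.
\end{theorem}

It lets us test finite generation on leading terms:

\begin{lemma}\label{l_leading} Let $I_0=A,I_1,I_2,\dots$ be ideals with
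$I_mI_{m'}\subset I_{m+m'}$. Suppose that
$$
\fS=\bigoplus_{(m,k)\in\N^2}\frac{I_m\cap\fa_k}{I_m\cap\fa_{k+1}}
$$
is a finitely generated $\C$-algebra.

Then $\bigoplus_m I_m$ is finitely generated over a neighbourhood of $p$.
\end{lemma}
\begin{proof} Lift finitely many homogeneous generators of $\fS$ to $\bigoplus I_m$, and let
$\bigoplus J_m$ be the $A$-subalgebra generated by the lifts. Subtracting leading terms one after
another gives $I_m\subset J_m+\fa_k$ for every $k$. By \eqref{t_izumi} and Krull's intersection
theorem, $I_mA_\fm=J_mA_\fm$. So $\bigoplus I_mA_\fm$ is finitely generated, and there is an $r>0$
such that $I=I_r$ satisfies $I^jA_\fm=I_{jr}A_\fm$ for all $j$.

Call an element of an $A$-module \textit{negligible} if it is killed by some element of
$A\setminus\fm$. The negligible elements of the Noetherian ring $\bigoplus I^j/I^{j+1}$ form an
ideal, so one element of $A\setminus\fm$ kills them all. After inverting it, no $I^j/I^{j+1}$, and
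hence no $A/I^j$, has a non-zero negligible element. But all elements of $I_{jr}/I^j$ are
negligible. Thus $I_{jr}=I^j$ for all $j$, and \eqref{l_standard} applies.
\end{proof}

\section{Reduction to the algebra of leading terms}
\label{s_reduction}

Let $(Z,\Delta)$ and $D$ be as in \eqref{t_weil}. Fix a closed point $p\in Z$ with ideal $\fm$.

\begin{lemma}\label{l_tie} There are a projective resolution $g\colon Y\to Z$, a prime divisor $S$
with $g(S)=p$, and a $\Q$-divisor $B$ not containing $S$, such that
\begin{enumerate}
\item $S+B$ has snc support,
\item the coefficients of $B$ are less than one and $g_*B\geq 0$, and
\item $H=-(K_Y+S+B)$ is ample.
\end{enumerate}
\end{lemma}
\begin{proof} Take a log resolution $g$ of $(Z,\Delta)$ and $\fm$ which carries an exceptional
divisor $F'\geq 0$ with $-F'$ ample. Write $\fm\mathcal{O}_Y=\mathcal{O}_Y(-F)$, so that $-F$ is
nef, and let $\Delta_Y$ be the crepant transform of $\Delta$. Its coefficients are less than one.
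For a rational $\epsilon>0$, let $C$ be the positive multiple of $F+\epsilon F'$ for which the
largest coefficient of $\Delta_Y+C$ is one. Then $-C$ is ample.

If $\epsilon$ is small, only components of $F$ have coefficient one. Let $S$ be one of them, and
decrease slightly the coefficients of $C$ along the others, keeping $C$ effective and $-C$ ample.
Now put $B=\Delta_Y+C-S$.
\end{proof}

We keep this notation from now on. The variety $S$ is smooth and projective of dimension $n-1$, and
$B_S=B|_S$ has snc support and coefficients less than one. Write $a(E)>0$ for the log discrepancy
of a divisor $E$ with respect to $(S,B_S)$.

Put $I_m=H^0(Z,-mD)$ for $m\in\Z$, and pick $\pi\in\C(Y)$ with $\ord_S\pi=1$. For
$\mu=(m,k)\in\Z^2$, define the vector space
$$
V_\mu=\{\,(\phi/\pi^k)|_S\mid\phi\in I_m,\ \ord_S\phi\geq k\,\}\subset\C(S).
$$
Then $V_\mu V_\nu\subset V_{\mu+\nu}$, and the algebra of \eqref{l_leading} is
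$\fS=\bigoplus_{\mu\in\N^2}V_\mu$. So our task is to prove:

\begin{theorem}\label{t_graded} If the real MMP holds in dimension $n-1$, then $\fS$ is a finitely
generated $\C$-algebra.
\end{theorem}

We record the non-zero elements of the spaces $V_\mu$ in a monoid,
$$
M=\{\,(h,\mu)\mid 0\neq h\in V_\mu\,\}\subset G=\C(S)^*\times\Z^2,
$$
and we write the group $G$ multiplicatively. Note that $M$ generates $G$. Indeed, the leading terms
of the elements of $I_0=A$ generate the subgroup $m=0$, because $\C(Y)$ is the fraction field of
$A$, and $I_1\neq 0$.

Consider the integral divisor
$$
D_\mu=k\bigl((\pi)-S\bigr)-m\,g^{-1}_*D
$$
on $Y$. It is linear in $\mu$ and does not contain $S$. Substituting $\xi=\phi/\pi^k$, we see that
$(h,\mu)\in M$ if and only if there is a rational function $\xi$ on $Y$ such that
\begin{equation}\label{e_member}
\xi|_S=h\qquad\text{and}\qquad g_*\bigl((\xi)+D_\mu\bigr)\geq 0. \tag{$*$}
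\end{equation}
If $m\geq 0$ then $\phi$ is regular, so that $(\xi)+D_\mu=(\phi)-kS-m\,g^{-1}_*D$ is itself
effective. Hence
\begin{equation}\label{e_bound}
V_\mu\subset H^0(S,D_\mu|_S)\qquad\text{for $\mu\in\N^2$.} \tag{$**$}
\end{equation}

\section{Lifting leading terms}
\label{s_lifting}

\begin{definition}\label{d_cancel} Let $M$ be a submonoid of an abelian group $G$. A positive
integer $i$ \textbf{cancels} $y\in G$ if, for every $x\in G$,
$$
x^iy\in M\quad\Longrightarrow\quad x\in M.
$$
\end{definition}

For the monoid of \S\ref{s_reduction} we have:

\begin{lemma}\label{l_lift} Let $y=(h,\delta)\in G$ and let $i$ be a positive integer such that
\begin{enumerate}
\item $H-\frac1iD_\delta$ is ample, and
\item $\bigl(S,B_S+\frac1i((h)+D_\delta|_S)\bigr)$ is sub-klt.
\end{enumerate}

Then $i$ cancels $y$. In particular, every positive integer cancels the identity of $G$, and each
$y\in G$ is cancelled by all sufficiently large integers.
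\end{lemma}
\begin{proof} Let $x=(\eta,\mu)$ and suppose that $x^iy\in M$. By \eqref{e_member} there is a
$\psi$ with $\psi|_S=\eta^ih$ and $g_*((\psi)+D_{i\mu+\delta})\geq 0$. The $\Q$-divisor
$N=\frac1i((\psi)+D_\delta)$ does not contain $S$, and
$$
g_*N\geq-g_*D_\mu,\qquad N|_S=(\eta)+\tfrac1i\bigl((h)+D_\delta|_S\bigr).
$$
Moreover $H-N$ is ample, by (1).

Let $\rho\colon Y'\to Y$ be a log resolution of $(Y,S+B+N)$, let $S'$ be the strict transform of
$S$, and write
$$
K_{Y'}+S'+B'=\rho^*(K_Y+S+B+N).
$$
If $L=-\lfloor B'\rfloor$, then
$$
L-S'=K_{Y'}+\{B'\}+\rho^*(H-N).
$$
By \eqref{t_vanishing}, the restriction map $H^0(Y',L)\to H^0(S',L|_{S'})$ is surjective.

By adjunction, $B'|_{S'}-(\eta)$ is the crepant transform of the divisor in (2), so its
coefficients are less than one. Rounding down $B'$ commutes with restriction to $S'$, since $S'+B'$
has snc support. Therefore $(\eta)+L|_{S'}\geq 0$, and $\eta$ is the restriction of a function
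$\xi$ with $(\xi)\geq\lfloor B'\rfloor$. Pushing this inequality forward to $Z$ gives
$$
g_*(\xi)\geq\lfloor g_*B+g_*N\rfloor\geq-g_*D_\mu,
$$
as $g_*B\geq 0$ and $D_\mu$ is integral. So $x\in M$, by \eqref{e_member}.

The last assertion holds because $H$ is ample, $(S,B_S)$ is sub-klt, and both conditions are open.
\end{proof}

\section{Monoids and valuations}
\label{s_monoid}

This section involves no geometry.

\begin{lemma}\label{l_monoid} Let $M$ be a submonoid which generates an abelian group $G$. Suppose
that every positive integer cancels the identity, and that every element of $G$ is cancelled by
some positive integer. Let $x\in G\setminus M$.

Then there are a homomorphism $w\colon G\to\Z$ and a submonoid $F\subset M$ such that
\begin{enumerate}
\item $w(x)<0$,
\item $\{\,y\in G\mid w(y)\geq 0\,\}=MF^{-1}$, and
\item $w(y)<i$ whenever $i$ cancels $y$.
\end{enumerate}
\end{lemma}
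\begin{proof} By Zorn's lemma there is a submonoid $F\subset M$ which is maximal subject to
$x\notin MF^{-1}$. Put $M'=MF^{-1}$, and let $U\subset M'$ be the group generated by $F$.

If $i$ cancels $y$ for $M$, then it does so for $M'$. Indeed, if $z^iyu\in M$ with $u\in F$, then
$(zu)^iy\in M$, and so $zu\in M$. In particular, an element lies in $M'$ as soon as one of its
positive powers does.

\begin{claim}\label{c_rank} For every $y\in M$ there are integers $k>0$ and $l\geq 0$ such that
$y^kx^l\in U$.
\end{claim}
\begin{proof}[Proof of claim] For $k>0$ and $l\geq 0$, whether $y^kx^l$ lies in $M'$ depends only
on the slope $l/k$. Since $y\in M'$, the slopes for which it does form an initial segment of
$\Q_{\geq 0}$ containing $0$. Let $\sigma$ be their supremum. It is finite, for if $i$ cancels $y$
then $yx^i\notin M'$.

Pick $j$ which cancels $x^{-1}$. Suppose that $k$ and $l$ are positive integers with
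$l-1/j<k\sigma$. Then
$$
(y^kx^l)^jx^{-1}=y^{kj}x^{lj-1}
$$
has slope less than $\sigma$, so it lies in $M'$. Hence $y^kx^l\in M'$, and in particular
$l\leq k\sigma$. This shows that the fractional part of $k\sigma$ never exceeds $1-1/j$. The
positive multiples of an irrational number are dense modulo one, so $\sigma$ is rational.

Write $\sigma=l/k$ and $z=y^kx^l$. Then $z\in M'$: this is clear if $l=0$, and was just shown if
$l>0$. On the other hand $z^rx\notin M'$ for all $r\geq 0$, by the definition of $\sigma$. Choose
$u\in F$ with $zu\in M$. The monoid $F'$ generated by $F$ and $zu$ still satisfies
$x\notin M(F')^{-1}$. By maximality $zu\in F$, and so $z\in U$.
\end{proof}

No positive power of $x$ lies in $U$, as $x\notin M'$. Since $M$ generates $G$, the claim shows
that $x$ is a basis of the vector space $(G/U)\otimes\Q$. Let $w\colon G\to\Q$ be the homomorphism
with $w(U)=0$ and $w(x)=-1$. Its kernel consists of the elements with a positive power in $U$.

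By the claim, $w\geq 0$ on $M'$. As $M$ generates $G$, there is a $y_0\in M$ with $w(y_0)>0$. If
$w(y)\geq 0$, then some positive power of $y$ lies in $y_0^rU$ for some $r\in\N$, so that
$y\in M'$. This gives (1) and (2).

Finally, suppose that $i$ cancels $y$ and that $w(z)>0$. Then $z^{-1}\notin M'$, so
$z^{-i}y\notin M'$, that is,
$$
w(y)<i\,w(z).
$$
Taking $y=x^{-1}$, we see that the positive values of $w$ are bounded away from zero. Thus $w(G)$
is cyclic, and multiplying $w$ by a positive number we may assume that $w(G)=\Z$. Taking $z$ with
$w(z)=1$ gives (3).
\end{proof}

\section{Two adjoint divisors}
\label{s_two}

The following lemma is the only place where we use the hypothesis on the MMP.

\begin{lemma}\label{l_two} Suppose that the real MMP holds in dimension $d$. Let $T$ be a
$\Q$-factorial projective variety of dimension $d$, and let $\Theta_0$, $\Theta_1$ be big
$\Q$-divisors such that both pairs $(T,\Theta_j)$ are klt.

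Then $R(T;K_T+\Theta_0,K_T+\Theta_1)$ is finitely generated.
\end{lemma}
\begin{proof} Put $\Theta_t=(1-t)\Theta_0+t\Theta_1$ and $L_t=K_T+\Theta_t$. By an
\textit{interval} we mean a closed interval $J\subset[0,1]$ with rational endpoints, possibly a
point. Let $R_J$ be the sum of the pieces $H^0(T,iL_0+jL_1)$ with $j\in(i+j)J$, and call $J$
\textit{good} if the ring $R_J$ is finitely generated. By compactness, it is enough to cover a
neighbourhood of each $s\in[0,1]$ by finitely many good intervals.

We use three remarks. They require only that $T$ is $\Q$-factorial and projective, and that
$(T,\Theta_t)$ is klt with $\Theta_t$ big for $t\in J$.
\begin{itemize}
\item[(a)] For rational $t\in J$, the divisor $\Theta_t$ is $\Q$-linearly equivalent to a klt
boundary plus an ample divisor. By the cone theorem at the endpoints of $J$, only finitely many
extremal rays are negative for some $L_t$ with $t\in J$. So the set of $t\in J$ for which $L_t$ is
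nef is empty or an interval. Every interval in this set is good, by the base point free theorem and
\eqref{l_standard}.
\item[(b)] A divisorial contraction or flip, of a ray on which $L_t\leq 0$ for all $t\in J$,
preserves $R_J$ and the requirements above.
\item[(c)] If $L_t$ is negative on a ray whose contraction is of fibre type, then no positive
multiple of $L_t$ has a non-zero section.
\end{itemize}

Fix $s$ and run an $L_s$-MMP. Each step is $L_t$-negative for all $t$ near $s$, so it exists by the
rational case, and the process stops because real flips terminate. By (b) we may replace $T$ by the
end product, provided we work in a small interval $J=[\alpha,\beta]$ which is a neighbourhood of $s$
in $[0,1]$. If we end with a Mori fibre space, then $R_J=\C$ for $J$ small, by (c). Otherwise $L_s$
is nef. If $s$ is irrational, it lies in the interior of the good interval given by (a), and we are
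done.

Let $s$ be rational. By symmetry it suffices to assume that $s<\beta$ and to find $t>s$ with
$[s,t]$ good. Run an $L_\beta$-MMP, using only $L_s$-trivial rays, for as long as possible. This
keeps $L_s$ nef, it preserves $R_{[s,\beta]}$ by (b), and it stops. If it stops with a contraction
of fibre type, then $R_{[s,\beta]}=R_{[s,s]}$ by (c), and $[s,s]$ is good by (a). If not, then
$L_s$ is positive on each of the finitely many $L_\beta$-negative extremal rays. Hence $L_t$ is nef
for rational $t$ slightly greater than $s$, and $[s,t]$ is good by (a).
\end{proof}

\section{Finite generation of the algebra of leading terms}
\label{s_structure}

We return to the notation of \S\ref{s_reduction}. By \eqref{l_few} there is a log resolution
$\tau\colon T\to S$ of $(S,B_S)$ on which every divisor $E$ with $a(E)\leq 1$ appears. Write the
crepant transform of $B_S$ as $B^+-B^-$, where $B^+$ and $B^-$ are effective and share no
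component. Then $(T,B^+)$ is klt, every component $E$ of $B^-$ has $a(E)>1$, and
\begin{equation}\label{e_adjoint}
K_T+B^++\tau^*(H|_S)\sim_\Q B^-. \tag{$\dagger$}
\end{equation}

By \eqref{l_lift} there is an integer $i_0$ which cancels the four elements $(1,\pm e_1)$ and
$(1,\pm e_2)$ of $G$, where $e_1$, $e_2$ is the standard basis of $\Z^2$. Let $\Lambda$ be the
finite set of linear forms $\ell\colon\Z^2\to\Z$ with $|\ell(e_1)|<i_0$ and $|\ell(e_2)|<i_0$.

\begin{definition}\label{d_admissible} Let $E$ be a prime divisor on $T$, let $b\in\N$ satisfy
$b\,a(E)\leq 1$, and let $\ell\in\Lambda$. The inequality
$$
b\ord_Eh+\ell(\mu)\geq 0
$$
is \textbf{admissible} if it holds for every $(h,\mu)\in M$.
\end{definition}

\begin{lemma}\label{l_cut} An element of $G$ which satisfies all admissible inequalities lies in
$M$.
\end{lemma}
\begin{proof} Let $x\in G\setminus M$. By \eqref{l_lift} we may apply \eqref{l_monoid}, and it is
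enough to show that the resulting inequality $w\geq 0$ is admissible. It holds on $M$, by (2) of
\eqref{l_monoid}. Write $w(h,\mu)=v(h)+\ell(\mu)$. Then $\ell\in\Lambda$, by (3) of
\eqref{l_monoid}.

Suppose that $v(h_1)\geq 0$ and $v(h_2)\geq 0$. By (2) of \eqref{l_monoid} there is an element
$(u,\nu)\in F$ such that $h_1u$ and $h_2u$ lie in $V_\nu$. Then so does $(h_1+h_2)u$, so that
$h_1+h_2=0$ or $v(h_1+h_2)\geq 0$. Thus the homomorphism $v$ is a valuation of $\C(S)$. It is
trivial on the divisible group $\C^*$. If $v=0$, we take $b=0$.

Otherwise the centre of $v$ on $T$ is a proper subvariety $W$. Take a log resolution $T'\to T$ of
$(T,B^+-B^-)$ and the ideal of $W$, and let $B'$ be the crepant transform of $B_S$ on $T'$. The
centre of $v$ on $T'$ lies in a prime divisor $E$ which maps into $W$. Let $b\geq 1$ be the value
of $v$ on a local equation of $E$. Choose a rational function $h$ on $T'$ with
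$$
(h)=2E+Q_1-Q_0,
$$
where $Q_0$ and $Q_1$ are general members of very ample linear systems. Neither contains the centre
of $v$, so $v(h)=2b$.

Suppose that $b\,a(E)>1$. The divisor $B'+\frac1{2b}(h)$ has snc support, and its coefficients are
less than one, that of $E$ being $1-a(E)+1/b$. By \eqref{l_lift}, $2b$ cancels $(h,0)$. But then
$v(h)<2b$ by (3) of \eqref{l_monoid}, a contradiction.

Hence $b\,a(E)\leq 1$. In particular $a(E)\leq 1$, so $E$ is a divisor on $T$, and this divisor
must be $W$. It follows that $v=b\ord_E$.
\end{proof}

\begin{lemma}\label{l_structure} There are a rational polyhedral cone
$\mathcal{C}\subset\R^2_{\geq 0}$, and a rational piecewise linear function $P$ from $\mathcal{C}$
to a finite dimensional space of divisors on $T$, such that for all $\mu\in\N^2$ and $c\in\N$,
$$
V_\mu=\begin{cases} H^0(T,P(\mu)+cB^-) & \text{if $\mu\in\mathcal{C}$,}\\
0 & \text{otherwise.}\end{cases}
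$$
\end{lemma}
\begin{proof} Let $\Lambda_0$ be the set of $\ell\in\Lambda$ such that $\ell(\mu)\geq 0$ for all
$(h,\mu)\in M$, and let $\mathcal{C}$ be the cone which these forms cut out in $\R^2_{\geq 0}$.
Then $V_\mu=0$ for $\mu\in\N^2\setminus\mathcal{C}$.

For a prime divisor $E$ on $T$, let $d_E(\mu)$ be its coefficient in $\tau^*(D_\mu|_S)$. Let $P_E$
be the minimum of $d_E$ and the forms $\ell/b$, where $b\ord_E+\ell\geq 0$ runs over the admissible
inequalities with $b>0$. This is a minimum of finitely many rational linear forms.

For each $\ell\in\Lambda\setminus\Lambda_0$, pick $(h_\ell,\mu_\ell)\in M$ with
$\ell(\mu_\ell)<0$. All but finitely many $E$ satisfy $d_E=0$ and $\ord_Eh_\ell=0$ for every such
$\ell$. For these $E$ only forms in $\Lambda_0$ occur in admissible inequalities, so that $P_E=0$
on $\mathcal{C}$. We may therefore put $P(\mu)=\sum_EP_E(\mu)E$.

Let $\mu\in\mathcal{C}\cap\N^2$. By \eqref{e_bound} and the definition of $P$, we have
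$V_\mu\subset H^0(T,P(\mu))$. Conversely, let $0\neq h\in H^0(T,P(\mu)+cB^-)$. The admissible
inequalities with $b=0$ hold for $(h,\mu)$, because $\mu\in\mathcal{C}$. In one with $b>0$ we have
$a(E)\leq 1$, so $E$ is not a component of $B^-$, and
$$
\ord_Eh+\ell(\mu)/b\geq\ord_Eh+P_E(\mu)\geq 0.
$$
Thus $h\in V_\mu$, by \eqref{l_cut}.
\end{proof}

\begin{proof}[Proof of \eqref{t_graded}] The cone $\mathcal{C}$ is two dimensional, as $\fm$ and
$I_1$ are non-zero. Divide it into finitely many two dimensional rational cones on which $P$ is
linear. It suffices to show that the part of $\fS$ lying over each of them is finitely generated.

Let $\mu_0,\mu_1\in\N^2$ span one of these cones. For a positive integer $c$, put
$L_j=P(\mu_j)+cB^-$. By \eqref{l_structure}, the part of $\fS$ in question has the truncation
$$
\bigoplus_{(i,j)\in\N^2}V_{i\mu_0+j\mu_1}=R(T;L_0,L_1).
$$
Since $\tau^*(H|_S)$ is nef and big, it is $\Q$-linearly equivalent to $Q+N$, where $Q$ is ample,
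$N\geq 0$ and $(T,B^++N)$ is klt. Choose $c$ so large that $Q+P(\mu_j)/c$ is ample for $j=0,1$.
Pick general effective divisors $Q_j\sim_\Q Q+P(\mu_j)/c$, so that $\Theta_j=B^++N+Q_j$ is big and
$(T,\Theta_j)$ is klt. By \eqref{e_adjoint},
$$
L_j\sim_\Q c(K_T+\Theta_j).
$$
As $\dim T=n-1$, we conclude by \eqref{l_two} and \eqref{l_standard}.
\end{proof}

\begin{proof}[Proof of \eqref{t_weil}] By \eqref{t_graded} and \eqref{l_leading}, the algebra is
finitely generated over a neighbourhood of every closed point of $Z$. Finitely many of these
neighbourhoods cover $Z$.
\end{proof}

\begin{proof}[Proof of \eqref{t_flips}] Let $f\colon X\to Z$ be a flipping contraction for
$(X,\Delta)$. Pick a $\Q$-divisor $\Delta'$ close to $\Delta$ such that $(X,\Delta')$ is klt and
$-(K_X+\Delta')$ is relatively ample. The relative Picard number is one, so by the contraction
theorem $K_X+\Delta$ is $\R$-linearly equivalent over $Z$ to a positive multiple of $K_X+\Delta'$.
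The two pairs therefore have the same flip, and we may assume that $r(K_X+\Delta)$ is Cartier for
some integer $r>0$.

By \cite[Corollary 6.4]{KM98}, the flip exists if $\bigoplus_mf_*\mathcal{O}_X(mr(K_X+\Delta))$ is
finitely generated. To check this we may assume that $Z$ is affine. For a general effective
$Q\sim_\Q-(K_X+\Delta)$, the pair $(X,\Delta+Q)$ is klt and $K_X+\Delta+Q\sim_\Q0$. Hence
$(Z,f_*(\Delta+Q))$ is klt. As $Z$ is affine, there is an effective divisor
$D\sim-rf_*(K_X+\Delta)$. As $f$ is small, our algebra is isomorphic to $\bigoplus_mH^0(Z,-mD)$,
which is finitely generated by \eqref{t_weil}.
\end{proof}

\begin{proof}[Proof of \eqref{c_low}] Surfaces have no flipping contractions, so \eqref{t_flips}
gives threefold flips. Real threefold flips terminate by \cite{Shokurov96}, so \eqref{t_flips}
applies again in dimension four.
\end{proof}

\end{document}
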